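\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\homeo}{Homeo}
\DeclareMathOperator{\thomeo}{Homeo^{1}_1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\bar{d}}
\newcommand{\td}{\widetilde{d}}
\setlist{noitemsep}

\begin{document}

\title{A short proof of the local characterization for\\ homeomorphisms that preserve $C^1$ curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Booth characterized the homeomorphisms of a smooth manifold that preserve the set of $C^1$ simple closed curves by three local conditions on the projective tangent bundle. We give a short, self-contained proof of this theorem in every dimension $n\geq 2$. The proof uses one interpolating curve, a straight segment with bumps on one half, and uses it once. This leads to a criterion for a homeomorphism to send $C^1$ curves to $C^1$ curves. The theorem follows by applying the criterion to the homeomorphism and to its inverse.
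\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $M$ be a smooth manifold without boundary, of dimension $n\geq 2$. By a \emph{$C^1$ curve} we mean a simple closed curve in $M$ that is a $C^1$-submanifold. A homeomorphism belongs to the group $\thomeo(M)$ when it sends $C^1$ curves to $C^1$ curves and its inverse does the same.

Groups of this kind arose in the study of fine curve graphs. Le~Roux--Wolff~\cite{LRW} found a surface homeomorphism that permutes the smooth curves but is not differentiable. For closed oriented surfaces of genus at least $2$, Booth~\cite{BoothAut} identified $\thomeo(M)$ with the automorphism group of the $C^1$-curve graph. In~\cite{Booth}, Booth described the elements of $\thomeo(M)$, for arbitrary $M$, by their action on tangent lines. Our purpose is to give a simpler proof of that description.

Section~\ref{introthm} contains the definitions and statements, and Section~\ref{introprior} compares our argument with the original one. We record a question in Section~\ref{introquestion} and outline the proof in Section~\ref{introoutline}.

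\subsection{Statement of the main theorem}\label{introthm}

The definitions below are those of \cite[Sections 1.1 and 3.2]{Booth}. For each $p\in M$, fix a smooth chart that takes a neighborhood of $p$ onto $\R^n$ and takes $p$ to $0$. Near $p$, we use this chart to regard points as vectors and tangent lines as elements of $\mathbb{RP}^{n-1}$. Their images under a homeomorphism $F$ are read in the chart at $F(p)$. We write $[u]$ for the line spanned by $u$, and we discard finitely many terms of a sequence whenever convenient.

\medskip

\noindent\textit{Directions and tangent lines.} For a unit vector $u$, write
$$p_k\to(p,u)\qquad\text{if}\qquad p_k\neq p,\quad p_k\to p,\quad\text{and}\quad \frac{p_k}{\|p_k\|}\to u.$$
We then say that $\{p_k\}$ \emph{converges to $p$ along $[u]$}, with \emph{direction} $u$. A change of coordinates $\psi$ satisfies $\psi(x)-\psi(0)=d\psi_0(x)+o(\|x\|)$. So directions transform as tangent rays, and they can be computed in any chart.

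An injective path $\gamma$ with $\gamma(0)=p$ has \emph{tangent line} $[u]$ at $p$ if $\gamma(t)\to(p,\pm u)$ as $t\to0^{\pm}$. This notion excludes cusps, does not depend on the parameterization, and gives the usual tangent line on a $C^1$ curve.

\medskip

\noindent\textit{Strongly convergent and transverse sequences.} The projective tangent bundle $\mathbb{P}TM$ consists of the pairs $(p,\ell)$, where $\ell$ is a line through the origin of $T_pM$. Consider a sequence $\{(p_k,\ell_k)\}$ in $\mathbb{P}TM$ whose base points converge to some $p$ along some line $\ell$. The sequence is \emph{strongly convergent} if $\ell_k\to\ell$. It is \emph{transverse} if no subsequence of $\{\ell_k\}$ tends to $\ell$.

\medskip

\noindent\textit{Tangent maps.} Let $F\in\homeo(M)$. We say that $F$ \emph{has a tangent map} if, for every $p$ and every unit vector $u$ in the chart at $p$, the path $t\mapsto F(tu)$ has a tangent line at $F(p)$. In that case we define a unit vector $\td F_p(u)$ by
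$$F(tu)\to\big(F(p),\td F_p(u)\big)\qquad\text{as }t\to0^+.$$
By the definition of a tangent line, $\td F_p$ is odd: $\td F_p(-u)=-\td F_p(u)$. It therefore induces a map $\bd F_p:\mathbb{P}T_pM\to\mathbb{P}T_{F(p)}M$. The \emph{tangent map} $\bd F$ sends $(p,\ell)$ to $(F(p),\bd F_p(\ell))$, and images of sequences in $\mathbb{P}TM$ are taken under this map.

\begin{theorem}[{Booth \cite[Theorem 1.1]{Booth}}]\label{main}
Let $F\in\homeo(M)$. Then $F\in\thomeo(M)$ if and only if
\begin{enumerate}[topsep=0pt,label=$(\alph*)$]
\item $F$ has a tangent map and each $\bd F_p$ is a homeomorphism,
\item the image of each strongly convergent sequence is strongly convergent, and
\item the image of each transverse sequence is transverse.
\end{enumerate}
\end{theorem}

We deduce this from a statement that does not mention $F^{-1}$.

\begin{theorem}\label{onesided}
A homeomorphism $F$ of $M$ sends $C^1$ curves to $C^1$ curves if and only if it has a tangent map and satisfies $(b)$. In that case, for all $p$ and $u$,
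\begin{equation}\tag{D}\label{D}
p_k\to(p,u)\quad\Longrightarrow\quad F(p_k)\to\big(F(p),\td F_p(u)\big).
\end{equation}
\end{theorem}

The definition of $\bd F$ tests only straight segments. However, since $\td F_p$ is odd, \eqref{D} implies that $F$ sends \emph{every} path with tangent line $\ell$ at $p$ to a path with tangent line $\bd F_p(\ell)$ at $F(p)$. So Theorem~\ref{main} is equally true if $(a)$ requires $\bd F_p$ to be induced by the action of $F$ on all $C^1$ curves through $p$, or on all paths with a tangent line at $p$.

\subsection{Relation to earlier work}\label{introprior}

The only earlier proof that we know is the one in \cite[Sections 3--5]{Booth}. Its main tool, modeled on work of Rosenthal~\cite{Rosenthal}, draws a $C^1$ curve through a subsequence of a convergent sequence \cite[Proposition 3.1]{Booth}. The points are joined by chords, the slopes of the chords are estimated, and the corners are rounded with trigonometric splines. The result is checked to be embedded and is then recognized as $C^1$ by a theorem of Burgu\'es--Cuf\'i~\cite{BC}. This tool is applied in five separate proofs \cite[Proposition 3.5 and Lemmas 4.2, 4.5, 4.6, 5.3]{Booth}, and a further curve is built by splicing in \cite[Lemma 4.3]{Booth}. Three changes remove most of this work.
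\begin{enumerate}[label=$(\arabic*)$]
\item Our arc is the graph of a sum of disjointly supported bumps. It is automatically embedded, it has no junctions to match, and one estimate shows that it is $C^1$.
\item Half of this arc is straight. As a result, a single application shows both that the tangent map is well defined on all curves and that $(b)$ holds.
\item Once \eqref{D} is known, no more curves need to be built. The continuity of $\bd F_p$ and the existence of a tangent map for $F^{-1}$ follow by taking limits, and $(c)$ turns out to be $(b)$ for $F^{-1}$.
\end{enumerate}

Several ingredients are borrowed. Testing a limit on a curve through a subsequence is the idea of Rosenthal and Booth. Comparing the two halves of a curve, choosing a diagonal sequence, and interleaving two sequences all occur in \cite{Booth}, in the proofs of Lemma 4.3, Lemma 4.2, and Proposition 3.5, respectively. Our Proposition~\ref{reverse} is essentially \cite[Lemma 5.2]{Booth}. Interpolation by cutoff functions is classical, as in Whitney's extension theorem~\cite{Whitney} and the general curve lemma of \cite[Section 12]{KM}. Lemma~\ref{recognize} is the result of Burgu\'es--Cuf\'i, for which we include an elementary argument with no claim of novelty. None of these results is assumed below.

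\subsection{A further question}\label{introquestion}

Our proof shows that ``homeomorphism'' can be weakened to ``injection'' in $(a)$. We do not know whether even this is needed.

\begin{quest}
If $F$ has a tangent map and satisfies $(b)$ and $(c)$, must each $\bd F_p$ be injective?
\end{quest}

\subsection{Paper structure and outline of the proof}\label{introoutline}

Section~\ref{basics} contains three independent lemmas: one builds a $C^1$ curve, one recognizes $C^1$ curves, and one passes from $F$ to $F^{-1}$.

\medskip

\noindent\textit{Forward direction.} In Section~\ref{sectionforward}, we assume that $F$ sends $C^1$ curves to $C^1$ curves. We read off \eqref{D} and $(b)$ from the image of the curve given by the first lemma.

\medskip

\noindent\textit{Reverse direction.} In Section~\ref{sectionreverse}, we use $(b)$ to show that the image of a $C^1$ curve has a continuous tangent line, so that the second lemma applies. This proves Theorem~\ref{onesided}. The third lemma then converts it into Theorem~\ref{main}.

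\section{Curves, sequences, and the inverse tangent map}\label{basics}

\subsection{Bending half of a segment}

For every unit vector $u\in\R^n$, the segment from $-u$ to $u$ lies on a $C^1$ curve $\sigma_u$. Indeed, since $n\geq2$, we can close it up with a parallel segment and two semicircles. We now bend this curve through a given sequence.

\begin{lemma}\label{bend}
Let $\{(p_k,\ell_k)\}$ be a sequence in $\mathbb{P}TM$ with $p_k\to(p,u)$ and $\ell_k\to[u]$. After passing to a subsequence, there are a subarc $\gamma:(-1,1)\to M$ of a $C^1$ curve and times $t_k\to0^+$ such that
$$\gamma(t)=tu\ \text{ for } t\leq0,\qquad \gamma(t_k)=p_k,\qquad [\gamma'(t_k)]=\ell_k.$$
\end{lemma}

\begin{proof}
For large $k$, write $p_k=t_ku+y_k$ and $\ell_k=[u+m_k]$, with $0<t_k<1$ and $y_k,m_k\in u^\perp$. By hypothesis, $t_k$, $y_k/t_k$, and $m_k$ all tend to $0$. Pass to a subsequence with $t_{k+1}<t_k/3$. Choose a smooth function $\chi:\R\to[0,1]$ that is supported in $(\frac12,\frac32)$ and equals $1$ near $1$, and set
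$$f_k(t)=\chi(t/t_k)\,\big(y_k+(t-t_k)m_k\big).$$
These functions are supported in the disjoint intervals $(t_k/2,3t_k/2)$, and
$$\max\|f_k'\|\leq \max|\chi'|\left(\frac{\|y_k\|}{t_k}+\|m_k\|\right)+\|m_k\|\longrightarrow0.$$
Hence $\sum f_k'$ converges uniformly, and $f=\sum f_k:\R\to u^\perp$ is $C^1$. It vanishes for $t\leq 0$, and it satisfies $f(t_k)=y_k$ and $f'(t_k)=m_k$. Put $\gamma(t)=tu+f(t)$. The shear $tu+y\mapsto tu+y+f(t)$, where $y\in u^\perp$, is a $C^1$-diffeomorphism of $\R^n$. It carries $\sigma_u$ to a $C^1$ curve containing $\gamma$.
\end{proof}

\subsection{Recognizing $C^1$ curves}

The next lemma lets us work with tangent lines in place of parameterizations.

\begin{lemma}\label{recognize}
If a simple closed curve $\alpha$ has a tangent line at each point, and this line depends continuously on the point, then $\alpha$ is a $C^1$ curve.
\end{lemma}

\begin{proof}
Let $[u]$ be the tangent line at $p\in\alpha$. In the chart at $p$, choose an open subarc $A\ni p$ on which no tangent line is orthogonal to $u$. The arc leaves each of its points in two opposite directions $\pm v$ with $\langle v,u\rangle\neq0$. So the function $x\mapsto\langle x,u\rangle$ has no local extremum on $A$, and as in Rolle's theorem it is injective. Thus $A=\{tu+f(t): t\in J\}$ for an open interval $J$ and a continuous $f:J\to u^\perp$.

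The tangent line at $tu+f(t)$ has the form $[u+m(t)]$, where $m:J\to u^\perp$ is continuous. It is the limit as $s\to t$ of the secant lines $\big[u+\frac{f(s)-f(t)}{s-t}\big]$, so $f'=m$. Hence $\alpha$ is a $C^1$ graph near $p$.
\end{proof}

\subsection{Passing to the inverse}

The last lemma accounts for properties $(a)$ and $(c)$.

\begin{lemma}\label{inverse}
Suppose that $F\in\homeo(M)$ has a tangent map, that \eqref{D} holds, and that each $\bd F_p$ is injective. Then
\begin{enumerate}[topsep=0pt,label=$(\roman*)$]
\item $\bd F$ is bijective, and $F^{-1}$ has tangent map $(\bd F)^{-1}$ and satisfies \eqref{D},
\item each $\bd F_p$ is a homeomorphism, and
\item $F$ satisfies $(c)$ if and only if $F^{-1}$ satisfies $(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ The map $\td F_p$ is injective, because it is odd and induces an injection on lines. Given a unit vector $w$, take any sequence $q_k\to(F(p),w)$ and put $p_k=F^{-1}(q_k)$, so that $p_k\to p$. By \eqref{D}, every accumulation point $u$ of $p_k/\|p_k\|$ satisfies $\td F_p(u)=w$. There is at least one accumulation point by compactness of the sphere, and at most one by injectivity. Hence $\td F_p$ is bijective and $p_k\to(p,(\td F_p)^{-1}(w))$. Since $(\td F_p)^{-1}$ is odd, this proves $(i)$.

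$(ii)$ Let $u_k\to u$ be unit vectors. By the definition of $\td F_p$, we can choose $0<t_k<1/k$ so that $F(t_ku_k)/\|F(t_ku_k)\|$ is within $1/k$ of $\td F_p(u_k)$. Since $t_ku_k\to(p,u)$, property \eqref{D} gives $\td F_p(u_k)\to\td F_p(u)$. So $\bd F_p$ is a continuous bijection between compact Hausdorff spaces.

$(iii)$ Suppose that the base points of a sequence in $\mathbb{P}TM$ converge along a line. Then the sequence is transverse exactly when it has no strongly convergent subsequence, and it is strongly convergent exactly when it has no transverse subsequence. By \eqref{D} and $(i)$, both $F$ and $F^{-1}$ preserve convergence along a line. Passing to subsequences, we see that $(c)$ for $F$ and $(b)$ for $F^{-1}$ say the same thing: no transverse sequence has a strongly convergent image under $\bd F$.
\end{proof}

\section{Properties of maps that send $C^1$ curves to $C^1$ curves}\label{sectionforward}

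Here we prove the forward direction of Theorem~\ref{onesided}. This is our only use of Lemma~\ref{bend}.

\begin{prop}\label{forward}
If $F\in\homeo(M)$ sends $C^1$ curves to $C^1$ curves, then $F$ has a tangent map and satisfies \eqref{D} and $(b)$.
\end{prop}

\begin{proof}
The tangent map exists because the curves $\sigma_u$ in each chart have $C^1$ images. Let $\{(p_k,\ell_k)\}$ be a sequence with $p_k\to(p,u)$ and $\ell_k\to[u]$, and put $w=\td F_p(u)$. We claim that
$$F(p_k)\to(F(p),w)\qquad\text{and}\qquad \bd F_{p_k}(\ell_k)\to[w].$$
For each of these limits, it suffices to show that every subsequence has a further subsequence on which the limit holds. So we may assume that there is an arc $\gamma$ as in Lemma~\ref{bend}.

The path $F\circ\gamma$ is a subarc of a $C^1$ curve $\beta$, so its two halves have opposite directions at $F(p)$. The half with $t<0$ is $F(tu)$, which has direction $-w$. Therefore the other half, which contains the points $F(p_k)$, has direction $w$. This proves the first limit. Since $p$ is arbitrary and we may always take $\ell_k=[u]$, it proves \eqref{D} at every point of $M$.

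Now \eqref{D} at the point $p_k$ shows that $\bd F_{p_k}(\ell_k)$ is the tangent line of $\beta$ at $F(p_k)$. As $\beta$ is $C^1$, these lines converge to its tangent line at $F(p)$, which is $[w]$. This proves the second limit, and hence $(b)$.
\end{proof}

\section{Recovering $C^1$ curves and $\thomeo(M)$}\label{sectionreverse}

\subsection{The image of a curve}

We turn to the reverse direction of Theorem~\ref{onesided}.

\begin{prop}\label{reverse}
If $F\in\homeo(M)$ has a tangent map and satisfies $(b)$, then $F$ satisfies \eqref{D} and sends $C^1$ curves to $C^1$ curves.
\end{prop}

\begin{proof}
Let $p_k\to(p,u)$. Interleave the points $p_k$ with the points $u/k$, and attach the line $[u]$ to each term. The resulting sequence is strongly convergent, so by $(b)$ the base points of its image converge to $F(p)$ with a single direction. The terms $F(u/k)$ show that this direction is $\td F_p(u)$. This proves \eqref{D}.

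Let $\alpha$ be a $C^1$ curve, with tangent line $\ell(x)$ at $x$. By \eqref{D}, the simple closed curve $F(\alpha)$ has tangent line $\bd F_x(\ell(x))$ at $F(x)$. If points $x_k\in\alpha$ approach $x$ from one side, then $\{(x_k,\ell(x_k))\}$ is strongly convergent. Its image is strongly convergent by $(b)$, and the limiting line is $\bd F_x(\ell(x))$ by \eqref{D}. So the tangent line of $F(\alpha)$ is continuous from both sides, and $F(\alpha)$ is $C^1$ by Lemma~\ref{recognize}.
\end{proof}

\subsection{Completing the proofs}

Propositions~\ref{forward} and~\ref{reverse} together prove Theorem~\ref{onesided}. It remains to apply that theorem to both $F$ and $F^{-1}$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $F\in\thomeo(M)$. By Theorem~\ref{onesided}, both $F$ and $F^{-1}$ have tangent maps and satisfy $(b)$ and \eqref{D}. Applying \eqref{D} for $F$ and then for $F^{-1}$ shows that $\bd(F^{-1})\circ\bd F$ is the identity, so each $\bd F_p$ is injective. Lemma~\ref{inverse} now gives $(a)$ and $(c)$.

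Conversely, suppose that $F$ has a tangent map with each $\bd F_p$ injective, and that $(b)$ and $(c)$ hold. By Theorem~\ref{onesided}, $F$ sends $C^1$ curves to $C^1$ curves and satisfies \eqref{D}. By Lemma~\ref{inverse}, $F^{-1}$ has a tangent map and satisfies $(b)$. So Theorem~\ref{onesided} applies to $F^{-1}$ as well, and $F\in\thomeo(M)$.
\end{proof}

\begin{remark}
Following the definition in~\cite{Booth}, we required a sequence that converges along $\ell$ to have a single direction. Theorem~\ref{main} also holds for the unsigned convention, which asks only that $p_k\to p$ and $[p_k]\to\ell$. Such a sequence splits into at most two subsequences with opposite directions. Since $\td F_p$ is odd, the two versions of $(b)$ agree whenever \eqref{D} holds, and so do the two versions of $(c)$.

It is therefore enough to derive \eqref{D} from the unsigned version of $(b)$. Put $w=\td F_p(u)$. Interleaving as above shows that $[F(p_k)]\to[w]$ whenever $p_k\to(p,u)$. If \eqref{D} failed, some such sequence would satisfy $F(p_k)\to(F(p),-w)$. For large $k$, the function $\langle F(\cdot),w\rangle$ would be negative at $p_k$ and positive at $u/k$, so it would vanish at a point $q_k$ of the segment between them. But $q_k\to(p,u)$, and so $[F(q_k)]\to[w]$, a contradiction.
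\end{remark}

\begin{thebibliography}{Boo24b}

\bibitem[Boo24a]{BoothAut}
K.~W. Booth, \emph{Automorphisms of smooth fine curve graphs}, arXiv:2410.21463, 2024.

\bibitem[Boo24b]{Booth}
K.~W. Booth, \emph{A local characterization for homeomorphisms that preserve continuously differentiable curves}, arXiv:2410.21460, 2024. Numbering refers to the revised version with this title.

\bibitem[BC]{BC}
J.~M. Burgu\'es and J.~Cuf\'i, \emph{Regularity of curves with a continuous tangent line}, \url{https://www.uma.es/investigadores/grupos/cfunspot/research/BurguesCufi-RegularityOfCurvesWithContinuousTangentLine.pdf}.

\bibitem[KM97]{KM}
A.~Kriegl and P.~W. Michor, \emph{The Convenient Setting of Global Analysis}, Mathematical Surveys and Monographs 53, American Mathematical Society, 1997.

\bibitem[LRW22]{LRW}
F.~Le~Roux and M.~Wolff, \emph{Automorphisms of some variants of fine graphs}, arXiv:2210.05460, 2022.

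\bibitem[Ros55]{Rosenthal}
A.~Rosenthal, \emph{On the continuity of functions of several variables}, Math. Z. \textbf{63} (1955), 31--38.

\bibitem[Whi34]{Whitney}
H.~Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

\end{thebibliography}

\end{document}
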